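\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\T}{\mathsf T}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathscr R}
\newcommand{\ket}[1]{\lvert#1\rangle}

\title{The Klein Group Upper Case:\\ A Short Proof Using Two Copies of a Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xia classified the Boolean Holant problems whose binary gadgets form the Klein group and whose quaternary gadgets all decompose. In the standard form of the group, every function is real up to a scalar. In the twisted form, every function is a tensor product of binary functions. We derive both statements from one sign rule for contracting two copies of a function. All arities above four are treated together. A further short induction shows that the functions in the standard form are affine. The hard alternative of the dichotomy is therefore empty, and the proof does not need the Real-Holant dichotomy.
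\end{abstract}

\section{Background and organization}

Xia~\cite{xia} sorts Boolean Holant problems by the finite projective group of their realizable binary functions. Each class has an \emph{upper case}, in which all realizable quaternary functions decompose. The main theorem of the fourth version of that paper \cite[Theorem~5.8]{xia} settles the upper case of the Klein group, and it is this theorem that we reprove. The other group classes, which are discussed in the appendix of~\cite{xia}, are outside our scope.

The Klein group has two matrix forms. For the standard form, Xia compares the phases of complete closures, performs a second arity reduction, and then invokes the Real-Holant dichotomy of Shao and Cai~\cite{sc}. For the twisted form, he extracts a one-factorization of the complete graph from a minimal counterexample, bounds the arity by support spreading, and excludes arities six and eight separately. Both forms also occur in the dichotomy of Liu and Meng~\cite{lm}, on which the full complex dichotomy~\cite{lmw} builds. Their argument reduces to exhaustive classifications at bounded arity. In the related conjugate-closed setting, Guan, Shao and Tang~\cite{gst} handle arity six through the uniqueness of the six-qubit absolutely maximally entangled state. These three papers prove much more than the theorem considered here, and we use none of their results.

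The proofs just described ask how the factorizations of different contractions of a function $F$ fit together. We avoid this question by expressing the desired conclusion as the vanishing of a matrix built from two copies of $F$. The matrix is compatible with contraction, so by induction all its contractions vanish. An elementary sign rule then forces the matrix itself to vanish.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:klein} gives the normal forms and the sign rule. Sections~\ref{sec:std} and~\ref{sec:tw} treat the two forms and are independent of each other. The main result is Theorem~\ref{thm:main}. The only external result used is the classical algorithm for affine functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function-nets and gadgets}

Let $\mathcal F$ be a fixed finite set of functions on Boolean variables with algebraic complex values. A \emph{function-net} is a graph, possibly with loops, parallel edges and ordered external ports, whose vertices carry functions from $\mathcal F$. Its \emph{net-function} is the product of the vertex functions, summed over all assignments of bits to the internal edges. The problem $\Holant(\mathcal F)$ asks for this value when there are no external ports.

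Write $\R$ for the set of complex multiples of net-functions over $\mathcal F$. It is closed under tensor products, permutations of ports, and joining ports. We regard an $n$-ary function as a column vector indexed by $\mathbb F_2^n$, and a binary function also as a $2\times2$ matrix. The $p$th unit vector of $\mathbb F_2^n$ is $e_p$. The transpose $\T$ involves no conjugation.

If $O^\T O=I$, then applying $O^\T$ to every port of every vertex function leaves all internal edges unchanged. This \emph{orthogonal transformation} preserves the values of closed function-nets and acts in the same way on $\R$. It sends a binary function $A$ to $O^\T AO$.

\subsection{Affine functions}

We call a function \emph{real affine} if it has the form
\[
 \mathbf 1_L(x)\,(-1)^{g(x)},
\]
where $L\subseteq\mathbb F_2^n$ is an affine subspace and $g$ is a polynomial over $\mathbb F_2$ of degree at most two. Scalar multiples of such functions belong to the usual affine class $\mathcal A$.

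\begin{theorem}[\cite{clx}]\label{thm:affine}
If $\mathcal F$ is a finite set of algebraic multiples of real affine functions, then $\Holant(\mathcal F)\in\FP$.
\end{theorem}

Indeed, up to a known factor, the value of an instance is a quadratic character sum over the solutions of a linear system over $\mathbb F_2$.

Xia's theorem is stated in terms of the tractability condition (T) of Shao and Cai~\cite{sc}. This condition is a disjunction, and one of its alternatives is that the set be $\mathcal A$-transformable. All we need is that a set of real affine functions meets this alternative, using the identity transformation.

\section{The two normal forms and a common sign rule}\label{sec:klein}

\subsection{Normal forms}

Say that $\mathcal F$ has the \emph{Klein group} if the nonzero binary functions in $\R$ are invertible and, modulo scalars, form a Klein four-group. Exchanging the two ports shows that this group is closed under transpose. For $\kappa\ne0$ put
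\[
 \K_\kappa=\left\{
 \begin{pmatrix}1&0\\0&1\end{pmatrix},\
 \begin{pmatrix}1&0\\0&-1\end{pmatrix},\
 \begin{pmatrix}0&1\\\kappa&0\end{pmatrix},\
 \begin{pmatrix}0&1\\-\kappa&0\end{pmatrix}\right\}.
\]
Up to scaling the individual matrices, $\K_1$ is the \emph{standard form} of~\cite{xia} and $\K_i$ is the \emph{twisted form}. Write $Z=\diag(1,-1)$.

\begin{lemma}[Normal forms; {\cite[Theorem~3.2]{xia}}]\label{lem:normal}
If $\mathcal F$ has the Klein group, then an algebraic orthogonal transformation turns this group into $\K_1$ or $\K_i$.
\end{lemma}

\begin{proof}
A representative of a nontrivial class is nonscalar and has scalar square, so it is traceless by Cayley--Hamilton. Transpose is an involution on the three nontrivial classes, so it fixes one of them, represented by $A$. Then $A^\T=\pm A$. If $A$ is skew, take $S$ in another nontrivial class. The equation $\Tr(AS)=0$ says that $S$ is symmetric. We may therefore assume that $A$ is symmetric.

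The eigenvalues of $A$ are opposite and nonzero, so its eigenvectors $u,v$ satisfy $u^\T v=0$. Since they form a basis, $u^\T u$ and $v^\T v$ are nonzero. Normalizing them gives an algebraic orthogonal transformation that makes $A$ a multiple of $Z$.

A representative $S$ of either remaining nontrivial class now has $\Tr S=\Tr(ZS)=0$, so its diagonal is zero. Hence the group is $\K_\kappa$ for some $\kappa$. Closure under transpose gives $\kappa^{-1}=\pm\kappa$. As $\K_\kappa=\K_{-\kappa}$, we may take $\kappa\in\{1,i\}$.
\end{proof}

\subsection{Contractions and the upper case}

From now on we work in these coordinates, under the hypothesis of Xia's theorem.

\begin{assumption}[Upper case]\label{ass}
Let $\K=\K_\kappa$ with $\kappa\in\{1,i\}$. The binary functions in $\R$ are exactly the multiples of members of $\K$. Every nonzero quaternary function in $\R$ is, for some pairing of its ports, a tensor product of two binary functions.
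\end{assumption}

For ports $p\ne q$ and $M\in\K$, the \emph{contraction} $\Gamma=\Gamma_M^{pq}$ is given by
\[
 \Gamma F=\sum_{a,b\in\{0,1\}}M(a,b)\,F|_{x_p=a,\,x_q=b}.
\]
It maps $\R$ to $\R$, and we view it as a $2^{n-2}\times2^n$ matrix. If $\Phi$ is the $4\times2^{n-2}$ matrix of values of $F$ with rows indexed by $(x_p,x_q)$, and $M$ is read as a vector in $\mathbb C^4$, then
\begin{equation}\label{eq:flat}
 \Gamma_M^{pq}F=\Phi^\T M.
\end{equation}
A \emph{basis function} is a nonzero multiple of a tensor product of members of $\K$, placed on some pairing of the ports. Nonzero constants count as basis functions.

\begin{lemma}[Small and odd arities; {\cite[Lemma~3.4]{xia}}]\label{lem:small}
Every nonzero function in $\R$ has even arity. Those of arity at most four are basis functions.
\end{lemma}

\begin{proof}
Since $\K$ spans $\mathbb C^4$, a nonzero function has a nonzero contraction on any pair of ports. A nonzero function of odd arity would thus contract to a nonzero unary function $u$, and $u\otimes u\in\R$ would be a binary function of rank one. This is excluded by the assumption. If $g\otimes h\in\R$ is nonzero with $g,h$ binary, contracting either factor to a nonzero constant shows that the other lies in $\R$. So both are multiples of members of $\K$.
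\end{proof}

\subsection{Contracting two copies}

The next lemma drives the induction in both forms.

\begin{lemma}[Sign rule]\label{lem:sign}
Let $n\ge2$, and let $E$ be a matrix indexed by $\mathbb F_2^n\times\mathbb F_2^n$ such that $\Gamma E\Gamma^\T=0$ for every contraction $\Gamma$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\kappa=1$ and $n\ge5$, then $E=0$.
\item If $\kappa=i$ and $E$ is symmetric and nonzero, then $E$ has rank at least $2^{n-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix ports $p\ne q$, a bit $t$, and all coordinates of $x$ and $y$ outside $p,q$. Let $E_{ab}$ be the entry $E(x,y)$ with $(x_p,x_q)=(a,a+t)$ and $(y_p,y_q)=(b,b+t)$. Two members of $\K$ are supported on the positions $(0,t)$ and $(1,1+t)$, where they take the values $1$ and $\pm\kappa^t$. They give
\[
 E_{00}\pm\kappa^t(E_{01}+E_{10})+\kappa^{2t}E_{11}=0
\]
for both signs. Hence $E_{01}=-E_{10}$ and $E_{00}=-\kappa^{2t}E_{11}$. In other words, \emph{flipping} the coordinates $p,q$ in both $x$ and $y$ has the following effect on $E(x,y)$:
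\begin{itemize}
\item if $x,y$ differ at both $p$ and $q$, it is multiplied by $-1$;
\item if $x,y$ agree at both $p$ and $q$, it is multiplied by $\pm1$, and the sign is always $-1$ when $\kappa=1$.
\end{itemize}
A flip does not change the set of coordinates where $x,y$ agree.

(a) There are three coordinates $p,q,s$ at all of which $x,y$ agree, or at all of which they differ. Flipping $pq$, then $qs$, then $ps$ returns to $(x,y)$ with total sign $-1$. Thus $E(x,y)=0$.

(b) The same three flips give $E(x,y)=0$ when $x,y$ have Hamming distance at least three. At distance two, one flip gives $E(y,x)=-E(x,y)$, so this entry also vanishes, by symmetry. Choose a nonzero entry $E(x,y)$. Then $x,y$ agree in at least $n-1$ coordinates. Let $U$ be the set of even-weight vectors supported on these coordinates, so that $|U|\ge2^{n-2}$. Consider the submatrix
\[
 \bigl(E(x+u,y+v)\bigr)_{u,v\in U}.
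\]
Its diagonal entries are $\pm E(x,y)\ne0$, by repeated flips. Its other entries vanish, because their two indices have distance at least two. Its rank is therefore $|U|$.
\end{proof}

\section{The standard Klein form: real and affine functions}\label{sec:std}

Throughout this section, Assumption~\ref{ass} holds with $\kappa=1$. The members of $\K$ are then real orthogonal matrices.

\subsection{Real values}

\begin{theorem}[Real values]\label{thm:real}
Every function in $\R$ is a scalar multiple of a real-valued function.
\end{theorem}

\begin{proof}
Put $D(F)=F\overline F^{\,\T}-\overline F F^\T$. Then $D(F)=0$ exactly when all products $F(x)\overline{F(y)}$ are real, that is, when $F$ is a multiple of a real function. We prove $D(F)=0$ by induction on the arity $n$. For $n\le4$, use Lemma~\ref{lem:small}. For $n\ge5$, every contraction $\Gamma$ is a real matrix, so $\Gamma D(F)\Gamma^\T=D(\Gamma F)=0$. Now apply Lemma~\ref{lem:sign}(a).
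\end{proof}

Together with the dichotomy in~\cite{sc}, this already gives the standard half of Xia's theorem. The next subsection removes the need for that dichotomy and sharpens the conclusion.

\subsection{Affine structure}

Up to sign, the members of $\K$ commute, square to $I$, and are closed under products and transposes. Moreover $\Tr(A^\T B)$ is $2$ for $A=B$ and $0$ for distinct $A,B\in\K$. Exactly one member is skew, and the other three are symmetric.

For a real $n$-ary function $F$ of Euclidean norm one, define
\[
 w(P)=F^\T PF,\qquad P=P_1\otimes\dots\otimes P_n,\quad P_j\in\K.
\]
Since $P$ is orthogonal, $|w(P)|\le1$, with equality exactly when $PF=\pm F$.

\begin{lemma}[Values of two-copy closures]\label{lem:pauli}
If $F\in\R$ is real and has norm one, then $w(P)\in\{0,1,-1\}$ for every $P$.
\end{lemma}

\begin{proof}
Induct on $n$, the case $n=0$ being trivial. For $n\ge2$, suppose that some $P$ satisfies $0<|w(P)|<1$. Choose one with the fewest factors different from $I$. It has at least one such factor, since $w(I)=1$.

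For two ports $p,q$, write $P=P_p\otimes P_q\otimes P'$ and take $\Phi$ as in~\eqref{eq:flat}. Join two copies of $F$ through $P'$ on the other ports. This realizes the quaternary function $H=\Phi P'\Phi^\T\in\R$. For $C,C'\in\K$, set
\[
 h(C,C')=w(C\otimes C'\otimes P')
 =\sum C(x_p,y_p)\,C'(x_q,y_q)\,H(x_p,x_q;y_p,y_q).
\]
Since $h(P_p,P_q)\ne0$, the function $H$ is nonzero. By Lemma~\ref{lem:small} it is a constant $c\ne0$ times two factors $A,B\in\K$, and there are two possibilities.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H=cA(x_p,y_p)B(x_q,y_q)$. Then $h(A,B)=4c$, and $h$ vanishes elsewhere.
\item $H$ uses one of the other two pairings. Then $A,B,C,C'$ form a single cycle, so $h(C,C')=\pm c\Tr(ABCC')$. Thus $|h(C,C')|$ is $2|c|$ if $CC'=\pm AB$, and is $0$ otherwise.
\end{enumerate}

First suppose that $P_p=P_q=C\ne I$ for some $p\ne q$. In case (ii) we would have $|h(I,I)|=|h(C,C)|$, contrary to the choice of $P$. So case (i) holds, with $H=c\,C\otimes C$ and $w(P)=4c$. For $M\in\K$, the contraction $G_M=\Phi^\T M$ is a real function in $\R$, and
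\[
 G_M^\T P'G_M=c\,M^\T(C\otimes C)M=\pm2c\ne0.
\]
Here the vector $M$ has squared norm $2$ and is an eigenvector of $C\otimes C$, because $CMC^\T=\pm M$ as matrices. The induction hypothesis for $G_M/\|G_M\|$ gives $\|G_M\|^2=2|c|$. The four vectors $M/\sqrt2$ are an orthonormal basis, so
\[
 1=\|F\|^2=\tfrac12\sum_{M\in\K}\|G_M\|^2=4|c|=|w(P)|,
\]
a contradiction.

Hence the factors of $P$ different from $I$ are pairwise distinct. If there are three, then $P$ is skew and $w(P)=0$, which is excluded. If there are one or two, choose $p,q$ to cover their positions. Then $P'=I$ and $P_p\ne P_q$, while $h(I,I)=1$ and $h(P_p,P_q)$ are both nonzero. Case (i) allows only one nonzero value, and case (ii) would force $P_pP_q=\pm I$. Both are impossible.
\end{proof}

\begin{theorem}[Function structure in the standard form]\label{thm:std}
Every nonzero function in $\R$ is a scalar multiple of a real affine function.
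\end{theorem}

\begin{proof}
By Theorem~\ref{thm:real}, we may take $F$ real and of norm one. The $4^n$ matrices $2^{-n/2}P$ are an orthonormal basis for the real $2^n\times2^n$ matrices. Expanding $FF^\T$ in this basis gives $\sum_Pw(P)^2=2^n$. By Lemma~\ref{lem:pauli}, exactly $2^n$ of the matrices $P$ satisfy $PF=\pm F$.

Up to sign, the matrices $P$ are the operators $F(x)\mapsto(-1)^{b\cdot x}F(x+a)$ with $a,b\in\mathbb F_2^n$. Those with $PF=\pm F$ give a subgroup $S$ of $2^n$ pairs $(a,b)$, each satisfying
\begin{equation}\label{eq:stab}
 F(x+a)=\pm(-1)^{b\cdot x}F(x)
\end{equation}
with a sign independent of $x$. Let $U$ be the projection of $S$ to the first component, and let $V=\{b:(0,b)\in S\}$. Then $|U||V|=2^n$.

By~\eqref{eq:stab}, the support of $F$ lies in a coset of $V^\perp$, which has $|U|$ elements. The support is also invariant under translation by $U$. It is therefore a single coset of $U$, and $|F|$ is constant on it. Write $F=|F|(-1)^g$ there. By~\eqref{eq:stab} again, $g(x+a)+g(x)$ has degree at most one for every $a\in U$. Hence $g$ has degree at most two.
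\end{proof}

\section{The twisted Klein form: a quadratic identity}\label{sec:tw}

In Sections~\ref{sec:identity} and~\ref{sec:factor}, Assumption~\ref{ass} holds with $\kappa=i$. Define the raising and lowering operators on port $p$ by
\[
 (r_pF)(x)=\mathbf 1_{x_p=1}\,F(x+e_p),\qquad
 (\ell_pF)(x)=\mathbf 1_{x_p=0}\,F(x+e_p).
\]
They are transposes of one another. Operators on different ports commute, and $[r_p,\ell_p]=r_p\ell_p-\ell_pr_p$ is multiplication by $2x_p-1$. To an $n$-ary function $F$ we attach the matrix
\begin{equation}\label{eq:E}
 E(F)=\sum_{p=1}^n\Bigl((r_pF)(r_pF)^\T-(\ell_pF)(\ell_pF)^\T\Bigr).
\end{equation}
It is symmetric and has rank at most $2n$.

\subsection{The identity holds for every gadget}\label{sec:identity}

\begin{lemma}[Quadratic identity]\label{lem:identity}
Every $F\in\R$ satisfies $E(F)=0$.
\end{lemma}

\begin{proof}
Write $\ket{ab}$ for the indicator of the input $ab$. The members of $\K$ are listed below, with $\varepsilon^2=1$ and $\eta^2=-1$:
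\[
\begin{array}{c|cccc}
 M&r_1M&r_2M&\ell_1M&\ell_2M\\ \hline
 \ket{00}+\varepsilon\ket{11}&\ket{10}&\ket{01}&\varepsilon\ket{01}&\varepsilon\ket{10}\\
 \ket{01}+\eta\ket{10}&\ket{11}&\eta\ket{11}&\eta\ket{00}&\ket{00}
\end{array}
\]
In each row the four terms of~\eqref{eq:E} cancel, so $E(M)=0$. Since
\[
 E(F\otimes G)=E(F)\otimes GG^\T+FF^\T\otimes E(G),
\]
the identity holds for all basis functions. By Lemma~\ref{lem:small}, this settles all arities below six.

Next, every contraction $\Gamma=\Gamma_M^{pq}$ satisfies
\begin{equation}\label{eq:commute}
 \Gamma E(F)\Gamma^\T=E(\Gamma F).
\end{equation}
Indeed, $\Gamma$ commutes with the operators on ports other than $p,q$, and these ports contribute the right side. For $j\in\{p,q\}$, Equation~\eqref{eq:flat} gives $\Gamma r_jF=\Phi^\T\ell_jM$ and $\Gamma\ell_jF=\Phi^\T r_jM$. The ports $p,q$ together therefore contribute $-\Phi^\T E(M)\Phi=0$.

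Now let $n\ge6$ and induct on $n$. The right side of~\eqref{eq:commute} is zero for every $\Gamma$. If $E(F)$ were nonzero, Lemma~\ref{lem:sign}(b) would give $2^{n-2}\le2n$, which is false for $n\ge6$.
\end{proof}

\subsection{The identity produces a binary factor}\label{sec:factor}

\begin{lemma}[Binary factor]\label{lem:factor}
Let $F$ have positive arity, with $E(F)=0$ and $F(0,\dots,0)=1$. Then there are two ports on which $\diag(1,\pm1)$ is a tensor factor of $F$.
\end{lemma}

\begin{proof}
Put $m_{pq}=m_{qp}=F(e_p+e_q)$ for $p\ne q$, and $m_{pp}=0$. Then $(r_qF)(e_p)=\mathbf 1_{p=q}$ and $(\ell_qF)(e_p)=m_{pq}$. The vanishing of column $e_p$ of $E(F)$ thus reads
\begin{equation}\label{eq:linear}
 L_pF=0,\qquad\text{where }L_p=r_p-\sum_qm_{pq}\ell_q.
\end{equation}
Evaluating at $e_p$ gives $\sum_qm_{pq}^2=1$. Fix $p$, and choose $s$ with $m_{ps}\ne0$. By~\eqref{eq:linear}, $F$ is annihilated by
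\[
 [L_p,L_s]=m_{ps}\bigl([r_s,\ell_s]-[r_p,\ell_p]\bigr),
\]
which is multiplication by $2m_{ps}(x_s-x_p)$. Hence $x_p=x_s$ on the support of $F$.

In particular $m_{pq}=0$ for every $q\ne s$. Therefore $m_{ps}=\pm1$, and~\eqref{eq:linear} becomes $r_pF=m_{ps}\ell_sF$. On inputs with $(x_p,x_s)=(1,0)$, this says
\[
 F|_{x_p=x_s=0}=m_{ps}\,F|_{x_p=x_s=1}.
\]
So $F$ is the tensor product of $\diag(1,m_{ps})$ on the ports $p,s$ with $F|_{x_p=x_s=0}$.
\end{proof}

\begin{theorem}[Function structure in the twisted form]\label{thm:tw}
Every nonzero function in $\R$ is a basis function.
\end{theorem}

\begin{proof}
Induct on the arity, the nullary case being trivial. Attaching a member of $\K$ to a port preserves $\R$. It also preserves basis functions, since $\K$ is closed under products and transposes up to scalars. Repeating the attachment undoes it up to a scalar.

By attaching antidiagonal members of $\K$ to suitable ports and rescaling, we may therefore assume $F(0,\dots,0)=1$. Lemmas~\ref{lem:identity} and~\ref{lem:factor} give $F=M\otimes G$, with $M=\diag(1,\pm1)\in\K$ on two ports $p,s$. The function $G=\frac12\Gamma_M^{ps}F$ lies in $\R$, so it is a basis function by induction. Hence so is $F$.
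\end{proof}

\subsection{The theorem for the upper case}

\begin{theorem}[The Klein upper case]\label{thm:main}
Let $\mathcal F$ be a fixed finite set of algebraic complex-valued Boolean functions that has the Klein group. Apply the transformation of Lemma~\ref{lem:normal}, and suppose that Assumption~\ref{ass} holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In the standard form, each function of $\mathcal F$ becomes real-valued after multiplication by a nonzero algebraic constant. The resulting set always satisfies condition \textup{(T)}, and $\Holant(\mathcal F)\in\FP$.
\item In the twisted form, every nonzero realizable function is a basis function, and $\Holant(\mathcal F)\in\FP$.
\end{enumerate}
\end{theorem}

\begin{proof}
The orthogonal transformation does not change the value of any instance. An instance containing a zero function has value zero.

In the standard form, divide each nonzero function by one of its nonzero values. By Theorem~\ref{thm:std}, the result is real affine. Condition (T) therefore holds, and Theorem~\ref{thm:affine} gives the algorithm.

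In the twisted form, the structural statement is Theorem~\ref{thm:tw}. Replace each vertex of an instance by its binary factors and a scalar. The graph becomes a disjoint union of cycles. Each cycle contributes the trace of a product of $2\times2$ matrices, which can be computed in polynomial time.
\end{proof}

This contains \cite[Theorem~5.8]{xia}. In the standard form, that theorem asserts tractability when (T) holds and $\#\mathrm P$-hardness when it fails. Part~(1) shows that the second alternative never arises.

\paragraph*{Statement on the sources of the ideas}

The setting, the theorem, Lemmas~\ref{lem:normal} and~\ref{lem:small}, and the cycle algorithm are Xia's~\cite{xia}. Lemma~\ref{lem:sign} takes the place of his simultaneous nonzero contraction lemma. Its three flips are a two-copy version of a familiar argument for functions whose disequality contractions all vanish; see~\cite{cfs} and the appendix of~\cite{xia}.

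The gadget in Lemma~\ref{lem:pauli} is a variant of the mating construction of~\cite{cfs,sc}. Reading Pauli expectation values from two copies of a state is the idea behind Bell sampling~\cite{mont}. The proof of Theorem~\ref{thm:std} from that lemma is the standard description of stabilizer states by quadratic forms~\cite{ddm}; see~\cite{cgw} for its Holant interpretation. Shao and Cai~\cite{sc} already study non-affine functions in the presence of the four Bell functions, and we claim no priority for the affine conclusion itself. The shape of~\eqref{eq:E} is modelled on the matchgate identities~\cite{val} and on Bravyi's two-copy test for Gaussian states~\cite{bravyi}.

What this paper contributes is the use of the sign rule for the induction, the identity~\eqref{eq:E} with its factor extraction, and the direct proof of Lemma~\ref{lem:pauli}.

\end{document}
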